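# Inclusion of ωBS-regular languages is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the following theorem about the ωBS-automata of Bojańczyk and Colcombet.

> Given two nondeterministic ωBS-automata, one can decide whether the language of the first is contained in the language of the second.

Consequently universality, equivalence, emptiness of Boolean combinations, and ω-regularity are decidable for ωBS-regular languages. This class is not closed under complement, so the usual reduction to emptiness is unavailable.

We move the problem to the profinite monoid, following Skrzypczak's proof of the separation property for ωB- and ωS-regular languages. There it asks whether one profinite word can carry runs of a counter automaton at infinitely many scales. We answer this question with a decidable calculus, whose completeness is proved by compactness and Ramsey-type arguments.

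## 1. Introduction

Bojańczyk and Colcombet [BC06, BC17] extended Büchi automata with counters that can be incremented and reset, but not read. A B-counter must stay bounded. The values at which an S-counter is reset must tend to infinity. An ωBS-automaton has counters of both kinds, while ωB- and ωS-automata have only one kind. A typical ωBS-regular language is

$$L_0=\{a^{n_1}ba^{n_2}b\cdots : \text{only finitely many numbers occur infinitely often among the } n_i\}.$$

**Theorem 1.1** ([BC17]). *The ωBS-regular languages are effectively closed under union and intersection, and their emptiness is decidable. The ωB- and ωS-regular languages are effectively complements of each other. The complement of $L_0$ is not ωBS-regular.*

Thus $L_1\subseteq L_2$ is decidable when $L_2$ needs only one kind of counter. The general problem can be expressed in the logic MSO+U, but this does not help.

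**Theorem 1.2** ([BPT16]). *Satisfiability of MSO+U over ω-words is undecidable.*

To our knowledge, even universality of ωBS-automata has been open since the model was introduced. Several neighbouring problems are known to be decidable. Weak MSO+U is decidable [Boj11]. So is emptiness of ωT-regular languages, which include some complements of ωBS-regular ones [DMS17]. Magnitude logic [Col13] handles a fixed finite number of scales over finite words.

The closest result is that of Blumensath, Colcombet and Parys [BCP16] on asymptotic MSO [BCC14]. They decide formulas $\exists t\forall s\exists r\,\varphi$ over weighted words, provided that $s$ and $r$ occur only together, in tests $s<f(x)\le r$. Rejection by an ωBS-automaton has the same alternation $\forall s\exists r$. Here, however, the two bounds are used independently, and they constrain counters of runs rather than given weights.

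We settle the general problem.

**Theorem 1.3.** *Inclusion between the languages of two given ωBS-automata is decidable.*

**Corollary 1.4.** *Universality, equivalence, and emptiness of Boolean combinations are decidable for ωBS-automata. It is also decidable whether a given ωBS-automaton recognises an ω-regular language.*

Our starting point is the idea of [Skr14], developed there in the framework of Toruńczyk [Tor12]. One cuts an ω-word into factors that converge to a profinite word, and acceptance then depends only on the limit. For one kind of counter the resulting sets of profinite words are open or closed, and they can be separated by topological arguments.

With both kinds of counter, the rejected limits form a countable intersection of open sets. A word in this intersection must carry infinitely many runs at once, one for each scale. We decide whether such a word exists. The algorithm relies on Higman's lemma, and we claim no complexity bound.

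Sections 2 and 3 contain the basic notions and the profinite problem. Section 4 presents a calculus for this problem and shows that it is sound and decidable. Sections 5–7 prove its completeness. Section 8 gives the reduction from ω-words, and Section 9 derives the main results. Section 10 credits the ideas that we borrow.

## 2. Basic notions

### 2.1 Monoids

An element $x$ of a monoid $M$ is a *factor* of $y$ if $y\in MxM$. The classes of mutual factors are the *J-classes*. We use the following standard facts about finite monoids [PP04].

- **(M1)** If $y\in xM$ is J-equivalent to $x$, then $x\in yM$.
- **(M2)** If $e$ is idempotent and $y\in eMe$ is J-equivalent to $e$, then a positive power of $y$ equals $e$.
- **(M3)** Two J-equivalent idempotents have the form $xy$ and $yx$.

A J-class $J$ is *top* in an ideal $I\supseteq J$ if all factors of its elements that lie in $I$ lie in $J$. Every nonempty ideal has a top class $J$, and $I\setminus J$ is again an ideal.

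### 2.2 Profinite monoid

The profinite monoid over a finite alphabet is a compact metric monoid in which finite words are dense [Pin09]. Its clopen sets are the closures $\overline K$ of regular languages $K$, and they form a basis. On regular languages, closure commutes with Boolean operations and with concatenation.

### 2.3 Ramsey-type arguments

**Theorem 2.1** ([BKT12]; see also [Skr14]). *Consecutive terms of any infinite sequence of finite words can be grouped so that the new sequence converges to an idempotent profinite word.*

**Theorem 2.2** (Simon [Sim90]). *For a morphism into a finite semigroup, every nonempty word has a factorisation tree in which each inner node either has two children or has children with one and the same idempotent image. The height is bounded by a computable function of the size of the semigroup.*

By Higman's lemma [Hig52], a set of words closed under deleting letters is regular, and its complement has finitely many minimal words. Descending chains of such sets stabilise.

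## 3. Automata

A *counter automaton* is a nondeterministic finite automaton with B-counters and S-counters. A transition increments, resets, or ignores each counter. A run over an ω-word is *accepting* if it starts in an initial state, resets every counter infinitely often, keeps the B-counters bounded, and resets each S-counter at values tending to infinity.

### 3.1 Edges

The *cost* of a finite path is the largest number of increments of a B-counter in an infix with no reset of that counter.

A *mode* is a pair $(q,U)$ of a state and a set of S-counters. An *edge* is a triple consisting of a source mode, a set of operations "increment $\gamma$" and "reset $\gamma$", and a target mode. A path is *$\theta$-valid* for the edge $((p,U),X,(q,V))$ if:

- it leads from $p$ to $q$, and $X$ is exactly the set of its operations;
- when the S-counters in $U$ start at $\theta$ and the others at $0$, every reset of an S-counter happens at a value at least $\theta$, and the counters in $V$ end with values at least $\theta$.

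Edges with matching modes are multiplied by taking the union of their operations. An edge is a *loop* if its two modes coincide. It is *clean* if it resets every B-counter that it increments. Products of clean edges are clean. If $a$ does not reset the S-counter $\delta$, then $a^\delta$ denotes $a$ with $\delta$ added to its target mode.

A *matrix* is a set of edges. Matrices form a finite monoid $M$. We write $D(e)$ for the set of clean loops in a matrix $e$. For a letter $x$, let $G_x$ be the matrix of edges for which some transition over $x$ is 2-valid, and hence $\theta$-valid for every $\theta$.

Let $\Delta(a)$ consist of the S-counters that $a$ resets, together with those in its target mode but not in its source mode.

**Lemma 3.1.** *A concatenation of $\theta$-valid paths is $\theta$-valid for the product of their edges. Conversely, let $\pi_1\cdots\pi_n$ be $\theta$-valid for $a$. Suppose that, for every $\delta\in\Delta(a)$, each infix with no reset of $\delta$ meets at most $k$ of the paths $\pi_j$. Then $a=a_1\cdots a_n$, where $\pi_j$ is $\theta/k$-valid for $a_j$ and $\Delta(a_j)\subseteq\Delta(a)$. One may always take $k=n$.*

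*Proof.* The first statement is immediate. For the second, put $\delta$ in the mode at an inner cut in two cases. The first is that $\delta$ is in the source mode and has not yet been reset. The second is that $\delta\in\Delta(a)$ and a single $\pi_j$ has contributed at least $\theta/k$ increments since the last reset (or since the start). Validity follows by the pigeonhole principle. ∎

**Lemma 3.2.** *Fix $N\ge2$ and a morphism $h$ from sequences of paths into a finite semigroup. There is a constant $\kappa$ with the following property. Whenever $\pi_1\cdots\pi_n$ is $\theta$-valid for $a$, it has a factorisation tree labelled by edges, with $a$ at the root. The height depends only on the automaton. Every node is of one of three kinds.*

- *A leaf is one path $\pi_j$, which is $\theta/\kappa$-valid for its label.*
- *A product node is labelled by the product of the labels of its children. Among any four consecutive children there is a leaf.*
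- *A loop node has $N$ children with the same idempotent $h$-image. Their labels are loops that increment some S-counter $\delta$ and do not reset it. Its label is $b^\delta$, where $b$ is the product of these loops.*

*Proof.* We use induction on $|\Delta(a)|$. If $\Delta(a)=\emptyset$, Lemma 3.1 splits the path into leaves.

Suppose that some $\delta\in\Delta(a)$ is not reset. Then it is incremented at least $\theta$ times. Remove $\delta$ from the target mode for the moment, and fix a large constant $C$.

If fewer than $C$ paths increment $\delta$, one of them does so at least $\theta/C$ times. Split before and after this path, and add $\delta$ to all modes after it.

Otherwise split after each of the first $C$ such paths. By Ramsey's theorem, $N+1$ of the cuts have the same mode, and the intervals between them have the same idempotent image. These intervals form a loop node, and we add $\delta$ to all modes after it. In both cases the remaining pieces have smaller sets $\Delta$.

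Finally, suppose that all counters in $\Delta(a)$ are reset. Cut the sequence greedily into shortest segments that reset all of them, followed by a remainder. Detach the last path of each segment as a leaf, and apply Lemma 3.1 with $k=4$. Every piece that is not a leaf misses a reset of some counter in $\Delta(a)$. It therefore has a smaller $\Delta$ or falls under the previous case. ∎

### 3.2 Solutions

Let $K(a,s,r)$ be the regular language of nonempty words that have a path of cost at most $r$ which is $s$-valid for $a$. A profinite word $z$ is a *solution* of $a$ if

$$\forall s\ \exists r\quad z\in\overline{K(a,s,r)}.$$

**Theorem 3.3.** *It is decidable whether a given edge of a given counter automaton has a solution.*

The proof occupies Sections 4–7, where the automaton is fixed.

## 4. Patterns

A *pattern* is a finite sequence of *items*. An item is a *single*, that is, an edge $a$, or an *atom* $A^\omega$, where $A$ is a possibly empty matrix. The language of a pattern is obtained by replacing $a$ with $\{\varepsilon,a\}$ and $A^\omega$ with $A^*$. We write $u\sqsubseteq v$ for inclusion of these languages.

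The *shape* of a pattern records which positions hold atoms. Patterns of one shape are multiplied position by position, when their singles can be multiplied. We write $u\le v$ if $u$ arises from $v$ by shrinking atoms. A pattern is *clean* if all its edges are.

An *instance* of $u$ assigns edges $a_s$ to finitely many positive integers $s$, called *rows*, so that the edges, read in the order of rows, form a word in the language of $u$. The pattern is *feasible* if there is a function $F$ with the following property. For every instance, one nonempty word has, for each row $s$, a path of cost at most $F(s)$ that is $s$-valid for $a_s$.

### 4.1 The calculus

A *term* is built from patterns of one shape by products, shrinking, and *pumping*. Pumping takes an idempotent pattern $x$, an optional pattern $y$, and a position holding a single. It requires that:

- $x$ is clean before that position;
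- the single of $x$ increments an S-counter $\delta$;
- the single $b$ of $xy$ does not reset $\delta$.

The result is $xy$ with $b$ replaced by $b^\delta$.

Let $P$ be the least set of patterns that contains all $G_x^\omega$, is downward closed under $\sqsubseteq$, contains the value of every term with leaves in $P$, and is closed under the following rule.

**Recursion.** Let $\mathcal N$ be a set of patterns of one shape, with two adjacent positions of atoms distinguished. For $W=uY^\omega Z^\omega v\in\mathcal N$, put $W[a]=uY^\omega aZ^\omega v$. The *low part* of a pattern of either shape is its prefix up to and including the position of $Y$.

In an *upward* recursion, $Z$ is the *source* and $Y$ is the *target*. In a *downward* recursion the roles are exchanged. A *call* is a pattern $W'[a']$, where $W'\in\mathcal N$ and $a'$ belongs to the target of $W'$.

The rule concludes $\mathcal N\subseteq P$ from the following premises, for each $W\in\mathcal N$.

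- The *base* of $W$, obtained by deleting its source atom, is in $P$.
- For every $a$ in the source, $W[a]$ is the value of a term whose leaves are calls or members of $P$. This term pumps only at the position of $a$.

In addition, one of the following conditions must hold for the whole recursion.

- **(A)** It is upward, and the members of $\mathcal N$ and all leaves have clean low parts.
- **(B)** Each term is a single member of $P$, or a shrinking of $x\cdot W'[a']\cdot y$. Here $W'[a']$ is a call, and $x,y$ are optional members of $P$ with clean low parts.
- **(C)** It is downward, and the members of $\mathcal N$ have clean low parts. Each term is a shrinking of $W_1[a_1]\cdot t\cdot W_2[a_2]$, whose outer factors are calls. Each edge in the low part of $W$ has a corresponding factorisation in which both outer edges have the same operations as that edge.

Informally, (A) describes Tower of Hanoi constructions, (B) serves the rows one after another, and (C) describes words such as $w_{n+1}=w_nx_nw_n$.

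**Lemma 4.1.** *Every pattern in $P$ is feasible.*

*Proof.* Letters, $\sqsubseteq$ and products are immediate. We will use that a concatenation of paths with clean edges and cost at most $F$ has cost at most $2F$.

For pumping, let $s$ be the row of the single, or $1$ if the instance does not use it. Factor the instance into $s$ instances of $x$ and one of $y$. The rows before the single are clean in the instances of $x$. A row $s'\ge s$ sees at most $s'+1$ pieces. So the costs are bounded as required.

Consider a recursion and an instance of $W\in\mathcal N$. Call the rows in the source atom *pending*. Take the least pending row in an upward recursion, and the greatest in a downward one. Treat it as the single, and unfold the term for its edge as above. In each call this row joins the target atom, so fewer rows are pending. When none remain, use the base. The result is a concatenation of words supplied by finitely many feasible premises, with a common bound $F$.

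Fix a row $s$. Expanding rows not greater than $s$ multiplies the number of pieces by an amount bounded in terms of $s$. While greater rows are expanded, $s$ lies in the low part. Under (A), those expansions produce only clean pieces on row $s$. Under (B), they surround one piece by two sequences of clean pieces. In both cases the cost is bounded in terms of $s$.

Under (C), the greater rows are expanded first. Let $H$ bound the cost on row $s$ of calls with no pending row above $s$, and fix a B-counter. If the edge of row $s$ in a call does not reset it, then the counter is not incremented there. Otherwise, induction through the outer factors shows that there are at most $H$ increments before the first reset and after the last one.

An infix with no reset either lies inside one leaf, where we use induction, or meets boundedly many leaves in which the counter is incremented. The latter holds despite pumping, because each repeated piece is clean. Each of these leaves contributes at most $\max(H,F(s))$. ∎

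**Lemma 4.2.** *Membership in $P$ is decidable.*

*Proof.* Regard products and pumping as separate rules, and let each rule be followed by a weakening under $\sqsubseteq$.

If $u\sqsubseteq u'$, then $u$ is already below a subword of $u'$ with at most $|u|$ items. Indeed, each atom of $u$ must be contained in one atom of $u'$. A rule application remains correct when a position is deleted from all its patterns, unless it is the pumped position or one of the two distinguished atoms. Hence $u$ can be derived from premises of length at most $|u|+3$, without increasing the derivation height.

Derive every pattern in this way and with least possible height. Then no pattern on a branch is a subword of one of its descendants. Consider all sequences that start with $u$, grow in length by at most three at each step, and have no term that is a subword of a later one. They form a finitely branching tree, which is finite by Higman's and König's lemmas. We can therefore compute a bound on the lengths needed to derive $u$.

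There are finitely many patterns within this bound, and finitely many sets $\mathcal N$. The possible values of terms are computed by saturation. So the derivable patterns within the bound can be computed. ∎

By Higman's lemma, there is $\ell\ge1$ such that every pattern outside $P$ has a subword of length at most $\ell$ outside $P$. We use $\ell$ only in the completeness proof.

## 5. Pictures

Suppose that an edge $a_0$ has a solution $z_0$. Our goal is to prove $a_0^\omega\in P$.

We choose numbers $n_i,s_i,f_i$ recursively for $i\ge1$. A *configuration* of row $j$ is either "absent" or a state together with values at most $f_j$ for the B-counters. Let $n_i>i$ be increasing and at least the number of joint configurations of the rows below $i$. Put $s_i=n_i^i$, and choose $f_i$ with $z_0\in\overline{K(a_0,s_i,f_i)}$.

A *picture* is a nonempty word with paths on finitely many rows, each annotated by configurations. Pictures can be concatenated when their configurations match. If a row has the same configuration at both ends, its valid edges are clean. For every $n$, some picture is $s_i$-valid for $a_0$ on each row $i\le n$.

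A *threshold* is a function $\sigma$ from rows to $(0,\infty]$ such that $\sigma(i)n_i^k/s_i\to0$ for every $k$. Thresholds are closed under maxima and under multiplication by $n_i$. By diagonalisation, any countable set of thresholds is eventually dominated by one threshold. We write $\sigma\gg\tau$ if $\sigma/\tau\to\infty$.

At threshold $\sigma$, row $i$ *carries* the edges for which its path is $\sigma(i)$-valid. If $\sigma(i)=\infty$, the row is *switched off* and carries nothing. Reading the rows in increasing order thus turns a picture into an ω-word over $M$.

### 5.1 Realising patterns

Let $X$ be a set of finite or infinite words over a finite alphabet whose letters carry sets of edges. Write $X/y=\{x:yx\in X\}$.

- $X$ *realises* the empty pattern if $X\ne\emptyset$.
- $X$ realises $au$ if $X/y$ realises $u$ for some finite $y$ whose last letter carries $a$.
- $X$ realises $A^\omega u$ if there is an infinite word $y$ in which every edge of $A$ is carried infinitely often, and $X/y'$ realises $u$ for all finite prefixes $y'$ of $y$.

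Let $\operatorname{Real}(X)$ be the set of realised patterns. It contains every $\operatorname{Real}(X/y)$, and it is closed under deleting items and shrinking atoms. One can insert $\emptyset^\omega$ after an atom, and replace $A^\omega$ with $\emptyset^\omega aA^\omega$ for $a\in A$.

The following facts follow by induction on patterns. For an atom in (R3), use König's lemma and then the pigeonhole principle.

- **(R1)** $X$ realises $uv$ if and only if $\{y: y\text{ finite},\ v\in\operatorname{Real}(X/y)\}$ realises $u$.
- **(R2)** $\operatorname{Real}(X\cup X')=\operatorname{Real}(X)\cup\operatorname{Real}(X')$.
- **(R3)** Suppose that in every word each carried edge receives a tag from a finite set. Then a realised pattern remains realised with one fixed tag for each edge of each item.

By (R2), we may always assume that data from a finite set are constant on a realising family. Taking factorisations as tags in (R3), Lemma 3.1 gives the following principle.

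**Splitting.** If pictures cut into $k$ pieces realise $u$ at $\sigma$, then $u\le u_1\cdots u_k$, where the $j$-th pieces realise $u_j$ at $\sigma/k$.

### 5.2 Good families

For the induction we allow three kinds of decoration.

A *context* is a finite graph whose arrows are labelled by tuples of edges. Labels can be multiplied along paths, and the product along every cycle consists of clean edges. The coordinates are grouped into singles and atoms in a fixed way, so that each tuple defines a pattern. A picture is decorated by a path of this graph. We remember only its endpoints and its product, denoted by $c$, and we also write $c$ for the resulting pattern.

A *labelling* assigns to each row a matrix or the symbol $!$. A row labelled $E$ carries the *marker* $[E]$, unless it is switched off. Markers may occur in patterns as singles. We write $v^\circ$ for $v$ with every $[E]$ replaced by $E^\omega$.

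An *anchor* consists of a finite interval of rows, called the *buffer*, and a matrix $B$. The rows below and above the buffer are *lower* and *upper*. Without an anchor, all rows are upper and $B=\emptyset$.

A pattern is *spaced* if, after deleting markers, every single immediately follows an atom. For a spaced pattern without markers, changing finitely many values of the threshold does not affect realisation.

**Definition 5.1.** A family of decorated pictures is *good at $\sigma$* if the following holds for all $c,B$ and all spaced $u,v$, where $u$ has no markers. Suppose that the members with these $c,B$ realise $uv$ at $\sigma$, taking the edges of $u$ from lower rows and the edges and markers of $v$ from upper rows. Then

$$c\,u\,B^\omega v^\circ\in P.$$

A family is *good* if it is good at some threshold.

**Lemma 5.2.**

1. *In Definition 5.1 it suffices to consider $|uv|\le2\ell$.*
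2. *Finite unions of good families are good. So are the unlabelled products of boundedly many members of a good family with equal buffers, where contexts and anchor matrices are multiplied.*
3. *Let a family without anchors be good at $\sigma$. Give each member an anchor whose buffer contains a row carrying the marker of its matrix. The resulting family is good at $\sigma$.*
4. *Let a family be good at $\sigma$, and let $i$ be sufficiently large. Suppose that the members with given $c,B$ in which row $i$ is upper and carries $a$ realise a spaced $v$ above $i$. Then $cB^\omega av^\circ\in P$.*

*Proof.* For (1), keep the items of a short subword outside $P$ and the atom preceding each kept single. Statement (2) follows from (R2) and splitting.

For (3), the chosen row lies above all edges used by $u$ and below all edges and markers used by $v$. Its marker can therefore be inserted in the realisation, possibly among adjacent empty atoms. By (R2), the place of insertion can be fixed.

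If (4) failed for infinitely many $i$, it would fail with the same $c,B,a$ and the same short $v$. A limit of the corresponding prefixes would show that $\emptyset^\omega av$ is realised, contradicting goodness. ∎

**Lemma 5.3.** *A family without anchors or labels that is good at $\sigma$ can be labelled so that:*

1. *a matrix label contains all edges carried by its row;*
2. *every pointwise limit of labellings is eventually constant, with a matrix as its value;*
3. *the labelled family is good at $\sigma$.*

*Proof.* Fix $c$. Let $X\subseteq M^\omega$ be the set of words of the members with this $c$, and put $\Pi=\operatorname{Real}(X)$. By Higman's lemma, $\Pi$ has finitely many left quotients $u^{-1}\Pi$. Let $R(y)$ be the intersection of those that contain $\operatorname{Real}(X/y)$. It takes finitely many values and decreases as $y$ grows.

Read $x\in X$ from the first row, cutting it greedily into longest intervals with the following two properties. First, $R$ has one value on all prefixes ending in the interval. Second, the union $E$ of the letters in the interval satisfies $E^\omega R\subseteq R$. Label the interval with $E$. If no such interval starts at a row, label that row with $!$ and continue. This gives (1).

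The same cutting procedure applies to any $x$ in the closure of $X$. Along the prefixes of $x$, the sets $\operatorname{Real}(X/y)$ stabilise at some $H$, by Higman's lemma. Let $A$ consist of the edges carried infinitely often by $x$. Then $A^\omega H\subseteq H$. So for every quotient $Q\supseteq H$, the quotient $(A^\omega)^{-1}Q$ also contains $H$. It follows that the eventual value of $R$ satisfies $A^\omega R\subseteq R$. Hence $x$ has finitely many cuts. Each cut is determined by a finite prefix, which proves (2).

For (3), we show that $v^\circ\in R(y)$ whenever $v$ is realised after a labelled prefix with underlying word $y$. We use induction on the number of markers. The case of no markers is immediate.

Write $v=u[E]v'$ with no marker in $u$. By (R1) and (R2), $u$ is realised by a set of extensions $y'$ of $y$ that end in a row labelled $E$, after which $v'$ is realised, and that have a common value $R=R(y')$. By induction $v'^\circ\in R$, and so $E^\omega v'^\circ\in R$.

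It remains to show $uR\subseteq Q$ for each quotient $Q\supseteq\operatorname{Real}(X/y)$. Otherwise, each $\operatorname{Real}(X/y')$ contains one of the finitely many minimal patterns outside $u^{-1}Q$. By (R2) we may fix this pattern $t$. Then (R1) gives $ut\in\operatorname{Real}(X/y)\subseteq Q$, a contradiction.

Taking $y$ empty, we get $v^\circ\in\Pi$. If $v$ is spaced, so is $v^\circ$, and therefore $cv^\circ\in P$. ∎

### 5.3 Separators

A *separator family* $\mathcal D$ consists of tuples $d$, of bounded length, of labelled pictures that can be concatenated. These pictures are the *components* of $d$. Each $d$ comes with a word $\lambda(d)\in(M\cup\{!,?\})^\omega$. We require the following for some threshold $\sigma$. Whenever $\lambda(d)(i)$ is a matrix:

- it contains all edges carried at $\sigma$ by row $i$ of the concatenation;
- the components have matrix labels on row $i$, and their product contains it.

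Let $\mathcal G$ be a family of decorated pictures without anchors. A *run over $\mathcal D,\mathcal G$* is a concatenation $d_1g_1\cdots d_ng_n$. Each *separator* $d_j$ is a member of $\mathcal D$ whose components are decorated as members of $\mathcal G$. Each *filler* $g_j$ belongs to $\mathcal G$. Separators and fillers are *steps*, and the pairs $d_jg_j$ are *blocks*.

**Definition 5.4.** The family $\mathcal D$ is *manageable* if, for every context and every good $\mathcal G$, the runs over $\mathcal D,\mathcal G$ form a good family of unlabelled pictures.

A union of two manageable families is manageable. Indeed, the maximal sequences of blocks with separators in the second family form a good family. Each such sequence can be merged with the preceding filler, and an initial one is a separate factor.

## 6. Anchored runs

Call an idempotent $f\in M$ *stable* if $f=fD(f)f$. A J-class is *stable* if it contains a stable idempotent.

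**Lemma 6.1.**

1. *All idempotents in a stable class are stable.*
2. *There is $N_0$ with the following property. Let an unstable class $J$ be top in an ideal $I$, and let $h_1,\dots,h_{N_0}\in I$. After replacing some consecutive $h_j$ by their subsets of clean edges, the product lies in $I\setminus J$.*

*Proof.* For (1), let $h=yx$ be stable and $f=xy$ idempotent. Then $f=xhy=xhD(h)hy$. A loop $d\in D(h)$ has the form $\beta\alpha$ with $\beta\in y$ and $\alpha\in x$. So $d=\beta(\alpha\beta)\alpha$, where $\alpha\beta\in D(f)$. Hence $f\subseteq fD(f)f\subseteq f$.

For (2), Ramsey's theorem gives three consecutive groups with the same idempotent product $h$ and the same idempotent product $g\subseteq h$ of their clean subsets. Make the replacement in the middle group. It suffices to show that $x=hgh\notin J$.

Otherwise $h\in J$, and $x^k=h$ for some $k$ by (M2). Since $x\subseteq h$, we get $h=x^k\subseteq xh^{k-1}=x$. An edge of the idempotent $g$ factors into arbitrarily many edges of $g$, so it passes through a loop of $g$. Thus $h=hgh\subseteq hD(h)h$, and $J$ is stable, a contradiction. ∎

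Throughout this section we fix a separator family $\mathcal D$, a matrix $E$ in a J-class $J$, a row $i_0$, and numbers $b(d)\in\mathbb N\cup\{\infty\}$ such that:

- $\lambda(d)(i)=E$ for $i_0\le i<b(d)$;
- for every $i$, the family $\{d:b(d)\le i\}$ is manageable.

We also fix a context and a family $\mathcal G$ that is good at a threshold finite from $i_0$ on. From now on, the rows below $i_0$ are switched off.

An *anchored run* is a run over $\mathcal D,\mathcal G$ with a nonempty buffer, subject to three conditions.

- The buffer is contained in $[i_0,b(d))$ for each separator $d$ of the run.
- Each filler has a chosen row in the buffer whose label is a matrix $m$ with $EmE\in J$.
- If $J$ is unstable, the run has at most $N_0n_i$ blocks for every upper row $i$.

The anchor matrix of a separator is $E$, that of a filler is its $m$, and that of an interval of steps is their product. By Lemma 5.2, the anchored steps form a good family.

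**Proposition 6.2.** *The family of anchored runs is good.*

### 6.1 Homogeneous runs

Apply Theorem 2.2 to the morphism sending a block to its context data and its anchor matrix. We prove by induction on the height that the intervals of steps of anchored runs form a good family. Binary nodes are covered by Lemma 5.2(2).

At an idempotent node, regard each child as one block, consisting of its first separator and a longer filler. These fillers form a good anchored family by induction. All the new blocks have the same idempotent data $(c,f)$, and $c$ is clean because it comes from a cycle.

We have $f=Em_1\cdots Em_k$ with $Em_tE\in J$. Repeated use of (M1) gives $E\in fM$. Therefore

$$f\in J\qquad\text{and}\qquad fE=E.$$

Call such runs *homogeneous*. It remains to prove that they are good, assuming that their steps are.

**Lemma 6.3.** *Fix $N$ and $h$ as in Lemma 3.2. There is a constant $\kappa$ with the following property. Let a row of a homogeneous run be $\theta$-valid for $a$. Suppose that, in every separator, the $\theta/\kappa$-valid edges of this row belong to $E$. Then there is a tree as in Lemma 3.2, of size bounded in terms of $N$ and the automaton, except that its leaves are intervals of blocks. The label of a leaf is $\epsilon\phi$, where $\epsilon\in E$ and $\phi$ is $\theta/\kappa$-valid on the last filler of the interval.*

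*Proof.* Apply Lemma 3.2 to the blocks. Split the label of each leaf as $\epsilon\phi$ between its separator and its filler.

In a product node, colour each leaf by its $\epsilon$ and the product of the labels of all earlier children. If two leaves have the same colour, replace them and everything between them by one leaf, with the label of the later one. The product is unchanged. After exhausting these replacements, the node has boundedly many leaves, and hence boundedly many children. ∎

### 6.2 Upper rows

**Lemma 6.4.** *There is a threshold at which every spaced $v$ realised on the upper rows of homogeneous runs satisfies $cf^\omega v\in P$.*

*Proof.* Choose $\sigma_0$ at which the steps and the anchored components of separators are good, and at which the requirement on $\lambda$ holds. We may assume $|v|\le2\ell$. If $v$ contains no edge, the conclusion follows from the goodness of steps.

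**Unstable case.** Use the threshold $2N_0n_i\sigma_0(i)$. Up to deleting empty atoms and adding items, we may assume $v=\emptyset^\omega av'$. Choose a large row $i$ carrying $a$, above which $v'$ is realised. The runs concerned have at most $2N_0n_i$ steps. Split them into steps, apply Lemma 5.2(4) to each step, and multiply.

**Stable case.** Put $D=D(f)$, so that $f=fDf$. Fix $N$ so large that any sequence of $N$ composable patterns of the shapes considered has a nonempty infix with idempotent product.

An *$i$-excursion* is a homogeneous run in which row $i$ is upper and all separators have $b(d)\le i$.

**Claim 1.** *There is a constant $C$ such that, for every large $i$, some threshold $\sigma^{(i)}$ has the following property. If the $i$-excursions whose row $i$ is $C\sigma_0(i)$-valid for $a$ realise a spaced $v$ at $\sigma^{(i)}$, then $cD^\omega av\in P$.*

Apply Lemma 3.2 to row $i$ and the blocks, with trivial $h$. Extend the context by an atom, with one coordinate for each loop in $D$, and by a single. A node of the tree receives $c$, the loops of $D$, and its own label.

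In a leaf, split the label among the components and the filler. For large $C$, the resulting edges are $\sigma_0(i)$-valid. Also factor each loop of $D\subseteq f$ through the labels of the components on a buffer row and the anchor matrix of the filler.

Vertices of the new context remember the old vertex and the configuration and mode of row $i$. Inside a leaf they also remember the position and the chosen factorisations of loops. Every cycle is then clean. By Lemma 5.2(3) and (4), the components and fillers are good for this context once the rows up to $i$ are switched off.

We show by induction on height that the nodes form a good family. In a product node, merge the at most three children following a leaf with its filler. Apart from at most three initial children, this gives a run over $\{d:b(d)\le i\}$, and manageability applies.

In a loop node, split a short realised pattern among the $N$ children. The resulting patterns belong to $P$ and begin with the clean pattern $cD^\omega$. Choose an infix with idempotent product, and pump it, taking the later children as $y$. This proves Claim 1.

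Choose a threshold $\sigma_1$ that eventually dominates $\sigma_0$ and all $\sigma^{(i)}$. Call a spaced pattern *present* if it is realised on upper rows at some $\sigma\gg\sigma_1$.

**Claim 2.** *If $\emptyset^\omega av$ is present, then $cD^\omega av$ is the value of a term that pumps only at $a$ and has leaves $cD^\omega a'v'$. Each leaf is in $P$, or has $a'\in D$ and $v'$ present.*

Choose a large row $i$ carrying $a$, above which $v$ is realised. Merge each maximal $i$-excursion with the preceding filler. An initial excursion is a separate factor, covered by Claim 1. All remaining separators have $b(d)>i$, so Lemma 6.3 applies.

Consider a leaf with label $\epsilon\phi$. Since $E=fE$, we can give an edge of $E$ to its last separator and an edge of $f$ to the preceding blocks, if there are any. The last block gives a member of $P$: use the anchor for its separator, Lemma 5.2(4) for its filler, and Claim 1 for the attached excursion.

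For the preceding blocks use $f=fDf$. Their first and last original blocks receive edges of $f$, and the part between them receives a loop of $D$. A single original block gives a member of $P$, because

$$cD^\omega a'v'\sqsubseteq cf^\omega v'\qquad\text{for }a'\in f.$$

If there are fewer than three original blocks, only this last observation is needed.

We have made boundedly many cuts. Fix their finite description by (R2), split $v$ along them, and treat loop nodes as in Claim 1. This proves Claim 2.

We now prove $cD^\omega v\in P$ for present $v$, by induction on the number of atoms. Let $\mathcal N$ consist of all $cD^\omega A^\omega v'$ with $A^\omega v'$ present and of a fixed shape. We use an upward recursion with source $A$ and target $D$.

Claim 2 provides the terms, and condition (A) holds. If $v'$ is spaced, the base follows from the induction hypothesis. If $v'$ begins with a single, apply Claim 2 to it and then use the induction hypothesis on the leaves. Thus $\mathcal N\subseteq P$.

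Finally, split off the first and last blocks of a run. Using $f=fDf$, we obtain $cf^\omega v\in P$ at any threshold $\sigma\gg\sigma_1$. Runs with fewer than three blocks are covered by Lemma 5.2(2). ∎

### 6.3 Lower rows

We now finish the proof of Proposition 6.2. Increase $\sigma_0$ so that $cB^\omega v\in P$ whenever intervals of steps of homogeneous runs, with data $c,B$, realise a spaced $v$ on upper rows at $\sigma_0$. This is possible by Lemma 6.4.

**Profinite intervals.** For each $n$, classify the steps by their kind, their data $c,B$, and their lower rows below $n$. For such a row, record its end configurations and its operations. For each S-counter, also record the numbers of increments before the first reset and after the last, and the least number between two resets, all capped at $n$.

This gives finite alphabets. Take the inverse limit of their profinite monoids, and let $\mathcal Z$ be the closure in it of the intervals of steps of homogeneous runs. The set $\mathcal Z$ is compact and closed under nonempty factors. The data $c(z)$ and $B(z)$, and validity on a fixed lower row at a fixed value, are locally constant. Only lower rows of $z\in\mathcal Z$ carry edges.

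An element is *outer* if it begins and ends with a separator, and *inner* if it begins and ends with a filler. Outer elements have anchor matrix $E$. An element is a *cycle* if its context vertex and all its configurations agree at both ends. Idempotents are cycles, and so are nonempty $\alpha,\beta$ with $z=\alpha z\beta$.

Let $\operatorname{Up}(z)$ consist of the spaced patterns that are realised on upper rows by the intervals in every neighbourhood of $z$, at every threshold $k\sigma_0$ with $k\in\mathbb N$. The condition $v\in\operatorname{Up}(z)$ is closed in $z$, and it implies $c(z)B(z)^\omega v\in P$. We also have:

**(U)** If $z=z_1\cdots z_n$ and $v\in\operatorname{Up}(z)$, there are $v_{st}\in\operatorname{Up}(z_s\cdots z_t)$ with $v_{1n}=v$ and $v_{st}\le v_{sr}v_{r+1,t}$ for $s\le r<t$.

Indeed, a product of clopen neighbourhoods of the $z_t$ is a neighbourhood of $z$. Split $v$ accordingly, and take the partial products of the chosen edge factorisations. There are finitely many outcomes, so one works for arbitrarily small neighbourhoods and arbitrarily large $k$.

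Let $\tau(z)$ consist of the edges that are carried by infinitely many rows of $z$ at every threshold $k\sigma_0$. Then $\tau(zz')\subseteq\tau(z)\tau(z')$, and $\tau(z)\subseteq E$ for a separator $z$.

A pair $(a,v)$ is *offered* at $z$ if $z=\lim z_j$, where $v\in\operatorname{Up}(z_j)$ and some row $i\ge j$ of $z_j$ carries $a$ at $j\sigma_0$. This holds in particular when $a\in\tau(z)$ and $v\in\operatorname{Up}(z)$.

We prove the following statement by induction on $m$.

**$(H_m)$** Let a spaced $u$ with $m$ atoms be realised at some $\sigma\gg\sigma_0$ by elements $z$ that have data $c,B$ and satisfy $v\in\operatorname{Up}(z)$. Then $cuB^\omega v\in P$.

These statements imply the proposition. If homogeneous runs realise $uv$ at $\sigma\gg\sigma_0$, then $u$ is realised by prefixes after which $v$ is realised. For each such prefix, compactness and (R2) give a $z$ that agrees with it and has $v\in\operatorname{Up}(z)$.

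We have already noted $(H_0)$. Assume $(H_m)$, and fix shapes for $u$, with $m$ atoms, and for $v$.

An *object* is a triple $(z,v,p)$ with $v\in\operatorname{Up}(z)$ and $p\in\mathbb N$. Its word consists of the first $p$ rows of $z$. A *pattern of* a family of objects is

$$W=c\,u\,\tau^\omega B^\omega v,$$

where the objects with these values of $c(z),\tau(z),B(z),v$ realise $u$ at some $\sigma\gg\sigma_0$. A subset of $\mathcal Z$ is *done* if all patterns of its objects are in $P$. We write $W[a]=cu\tau^\omega aB^\omega v$. By $(H_m)$, the pattern obtained from $W$ by deleting $\tau^\omega$ is in $P$.

Suppose that the objects realising $W$ are factorised into boundedly many pieces, with $v$ split as in (U). Then $W\le W_1\cdots W_n$, where $W_t$ is a pattern of the $t$-th pieces. We call this *lifting* the factorisation. We choose the factorisation of each edge from an actual row or from the context. So if consecutive pieces form a cycle, the product of their patterns can be shrunk to have a clean low part while keeping the inequality.

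**Peeling.** *Suppose that $W$ is realised by objects at which $(a,v)$ is offered. Then $W[a]$ is the value of a term with leaves $W_t[a_t]$, obtained by lifting a factorisation of bounded length. A leaf either comes from steps and belongs to $P$, or comes from outer elements and has $a_t\in E$. The children of each loop node of the factorisation are all equal to one idempotent.*

To prove this, take $N$ large for the shape of $W[a]$. Fix continuous morphisms $h_1,h_2,\dots$ onto finite monoids, each refining the previous one, that separate the points of the inverse limit.

Let the elements $z_j$ witness the offer. Apply Lemma 6.3 to the witnessing row of finite intervals converging to $z_j$, treating an initial filler and a final separator separately. Use the morphism $h_{k(j)}$, where $k(j)\to\infty$ so slowly that the constant $\kappa$ is $o(j)$. Each leaf consists of an outer interval with an edge of $E$, followed by a filler with a valid edge.

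Pass to a limit to factorise $z_j$, apply (U), and pass to a limit in $j$. The children of a loop node become equal to one idempotent. At each piece with a valid edge, the corresponding pair $(a_t,v_t)$ is offered.

Now lift. For such a piece, actual steps realise the spaced pattern $u_t\tau_t^\omega a_t$ on lower rows and $v_t$ on upper rows. Hence $W_t[a_t]\in P$. The children of loop nodes are cycles, so we can shrink their low parts to clean ones and pump as before. This proves the peeling statement.

An outer leaf satisfies $W_t[a_t]\sqsubseteq W_t$. Thus $W[a]\in P$ whenever all factors involved are done.

It now suffices to show that $\mathcal Z$ is done. Indeed, a spaced pattern with $m+1$ atoms is $uA^\omega$ or $uA^\omega a$. In its realisation, the prefixes realising $u$ extend to limits $z$ with $A\subseteq\tau(z)$ and $v\in\operatorname{Up}(z)$. In the second case $(a,v)$ is also offered at $z$. So $(H_{m+1})$ follows.

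Put

$$\Theta(z)=\{\tau(V):V\text{ is an inner factor of }z\}.$$

We use induction on this finite set. Fix $\Theta$ and consider only elements with $\Theta(z)\subseteq\Theta$. Call $z$ *full* if equality holds. The elements that are not full are done by induction, and steps are done. Every element is a product of at most two steps and at most one outer element.

Call a full $z$ *maximal* if it is a factor of each of its full factors. A factor of a maximal element is maximal or not full. A maximal element is *thick* if it is a product of two full elements, and *thin* otherwise.

**Thin elements are done.** Let $\mathcal N$ be the set of their patterns. We use a downward recursion with source $\tau$ and target $B$. Take $W\in\mathcal N$ and $a\in\tau$, and peel. If no outer piece is full, then $W[a]\in P$.

Otherwise, let $z_t$ be a full outer piece of $z$. It is not below a loop node, since $z$ has no full idempotent factor. By maximality $z_t=\alpha z\beta$. Altogether we obtain

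$$z=\alpha'z\beta',$$

where $\alpha',\beta'$ are cycles or empty. Neither is full, since $z$ is thin.

Lift this finer factorisation, and factor $a_t\in E=B(\alpha)B(z)B(\beta)$. We get $W[a]\le x\cdot W'[a']\cdot y$, where $W'[a']$ is a call. All other pieces are done, so $x,y\in P$. Since $\alpha',\beta'$ are cycles, we can take $x,y$ with clean low parts. Condition (B) applies.

**Thick elements are done.** A thick $z$ can be written as $xzyzx'$. Iterating this equation and passing to a limit shows that $z$ has a full idempotent factor $e$. All full factors of $z$ are factors of one another. They are therefore thick, and they have the same operations as $e$ on each row and each context coordinate. In particular, their edges are clean.

Let $\mathcal N$ be the set of patterns of thick outer elements. Again we use a downward recursion with source $\tau$. Write such an element as $z=SVS'$, with separators $S,S'$. Since $e=eee$ is full, we can also write

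$$z=LV'R,$$

where $V'$ is inner, $\tau(V')=\tau(V)$, and $L,R$ are full and outer.

An edge $a\in\tau(z)$ has the form $\epsilon\xi\epsilon'$, with $\epsilon,\epsilon'\in E$ and $\xi\in\tau(V')$. Lift the factorisation and peel $\xi$ in $V'$. This gives

$$W[a]\le W_L[\epsilon]\cdot t\cdot W_R[\epsilon'].$$

The outer factors are calls, and each leaf of $t$ is a call or belongs to $P$. The equality of operations noted above is condition (C). So thick outer elements are done, and hence all thick elements are.

**The general case.** Consider an object $(z,v,p)$, where $z=SV_0S'$ is full and outer. Put $\Xi=\tau(V_0)$. Choose $V_j$ among the inner factors $V'$ of $V_{j-1}$ with $\tau(V')=\Xi$, so that $h_j(V_j)$ is maximal in the J-order. A subsequence converges to an element $V$, which is a factor of every $V_j$.

Any full factor of $V$ contains an inner $V'$ with $\tau(V')=\Xi$. By the choice of $V_j$, the elements $h_j(V')$ and $h_j(V_j)$ are J-equivalent. Thus $h_j(V)$ is a factor of $h_j(V')$ for all $j$, and by compactness $V$ is a factor of $V'$. So $V$ is maximal or not full. In either case, all its factors are done.

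Write $V_j=l_jV_{j+1}r_j$. By (U) and König's lemma, split $v$ consistently over all intervals of these nested factorisations. We now thin out the sequence, merging factors, so that $V_j\to V$ and the following hold.

- All $V_j$ receive the same pattern $v_\infty$.
- Either all $l_j$ are empty or none is, and $B(l_j)=g$ is constant. The same holds for $r_j$, with $B(r_j)=g'$.
- For each $\xi\in\Xi$, some row $i\ge j$ carries $\xi$ in $V_j$ at $3j\sigma_0$. On that row, all edges carried by $V_{j+1}$ at $j\sigma_0$ belong to $\tau(V)$.

For the last condition, note that for large $j$ and $i$, row $i$ of $V$ carries only edges of $\tau(V)$ at $j\sigma_0$. Choose the rows first, and then choose the next term close enough to $V$.

The matrix $g$ is the identity or has the form $m'E$ with $Em'=f$. The matrix $g'$ is the identity or $f$. Both are idempotent, and $Eg=E=g'E$.

Split each $\xi$ on its chosen row, and pass to a limit in $j$. We obtain

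$$V=lVr,\qquad v_\infty\le v_lv_\infty v_r,\qquad \xi=\gamma\eta\gamma'\quad\text{with }\eta\in\tau(V).$$

Here $v_\infty\in\operatorname{Up}(V)$, the pair $(\gamma,v_l)$ is offered at $l$, and $(\gamma',v_r)$ is offered at $r$. Empty factors are omitted. The elements $l,r$ are cycles and factors of $V$.

Put $A=g\Xi g'$. Let $\mathcal N$ consist of the patterns

$$c(V)\,u\,\tau(V)^\omega A^\omega B(V)^\omega v_\infty,$$

where $u$ is realised at some $\sigma\gg\sigma_0$ by objects $(V,v_\infty,p)$ obtained in this way, with equal finite data. We use an upward recursion with source $A$ and target $\tau(V)$. The bases are in $P$ because $V$ is done.

For $a=\epsilon\xi\epsilon'\in g\Xi g'$, lift the factorisation $V=llVrr$. Give the five pieces the singles $\epsilon,\gamma,\eta,\gamma',\epsilon'$. Factor the source atom using $A=ggAg'g'$. The middle pattern is a call.

In the other four patterns, the extra atom is absorbed by the anchor. The singles $\epsilon,\epsilon'$ are absorbed as well, while $\gamma,\gamma'$ are handled by peeling. So these patterns are in $P$, and their low parts can be taken clean. Condition (B) gives $\mathcal N\subseteq P$.

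Finally, let $W$ be a pattern of the original objects, realised at $\sigma$. For each object choose $j$ so large that $V_j$ agrees with $V$ on $c$, on $B$, and on the first $p$ rows at $\sigma/3$. Write $z=LV_jR$, with $L,R$ outer. Since $\tau(z)\subseteq E\Xi E=EAE$, splitting gives

$$W\le(c_Lu_LE^\omega E^\omega v_L)\cdot(c(V)u'A^\omega B(V)^\omega v_\infty)\cdot(c_Ru_RE^\omega E^\omega v_R).$$

The outer factors are in $P$ by $(H_m)$. The middle one is a subword of a member of $\mathcal N$. Hence $W\in P$. This finishes both inductions and proves Proposition 6.2. ∎

## 7. Solutions in the profinite monoid

Let $\mathcal D$ be a separator family. A point of the compact space $(M\cup\{!,?\})^\omega$ is *bad* if it has no neighbourhood $U$ for which $\{d:\lambda(d)\in U\}$ is manageable. The bad points form a closed set. If there are none, then $\mathcal D$ is manageable, by compactness and closure under finite unions.

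**Proposition 7.1.** *Let $I$ be an ideal of $M$, possibly empty. If every bad point of $\mathcal D$ is eventually constant with value in $I$, then $\mathcal D$ is manageable.*

*Proof.* We use induction on $|I|$. The case $I=\emptyset$ was just noted. Let $J$ be top in $I$, and suppose that a bad point exists.

The bad points form a countable compact set, so one of them, $\lambda$, is isolated. Restricting $\mathcal D$ to a clopen neighbourhood, we may assume that $\lambda$ is the only bad point. We will show that this restricted family is manageable, which is a contradiction.

Let $E$ be the eventual value of $\lambda$. If $E\notin J$, apply the induction hypothesis to $I\setminus J$. So assume $E\in J$. Let $b(d)$ be the first row where $\lambda(d)$ differs from $\lambda$, or $\infty$ if there is none. Each family $\{d:b(d)\le i\}$ has no bad points and is manageable.

Fix a context and a good family $\mathcal G$. Relabel the fillers using Lemma 5.3. For sufficiently large $i_0$, we are in the setting of Section 6.

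**Transparent sequences.** For a sequence $\Omega$ of blocks, let $b(\Omega)$ be the least $b(d)$ of its separators. If $J$ is stable, put $\mu(\Omega)=i_0$. Otherwise, let $\mu(\Omega)$ be the least $i\ge i_0$ such that $\Omega$ has at most $N_0n_i$ blocks.

A row of a filler is *clear* if its label is a matrix $m$ with $EmE\in J$. Call $\Omega$ *transparent* if $[\mu(\Omega),b(\Omega))$ contains $2\ell+1$ disjoint finite intervals, each containing a clear row of every filler. Intervals of blocks of a transparent sequence are transparent.

The transparent sequences form a good family. To see this, take a realised spaced pattern of length at most $2\ell$. Tag each edge by the position of its row relative to the $2\ell+1$ intervals. By (R3), each nonempty item can be confined to one interval or one gap. Some interval is therefore unused. Take it as the buffer, and apply Proposition 6.2. If the part of the pattern above it starts with a single, first insert $\emptyset^\omega$ before that single.

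**Other sequences.** Let $\Omega$ be non-transparent, and write $\mu=\mu(\Omega)$. Starting at $\mu$, greedily choose shortest consecutive intervals that contain a clear row of every filler. At most $2\ell$ of them fit below $b(\Omega)$. Declare the last row of each to be *exceptional*.

The other rows in $[\mu,b(\Omega))$ form at most $2\ell+1$ intervals. For each of these intervals, choose a filler that has no clear row in it.

If $\mu>i_0$, then $\Omega$ has more than $N_0n_{\mu-1}$ blocks. Choose $N_0+1$ block boundaries at which the rows below $\mu-1$ have the same configurations. Declare row $\mu-1$ exceptional as well.

**New separators.** Cut a run greedily. Take a shortest non-transparent prefix $\Omega$, and join the next block to it to form a new separator $d'$. Use one further block as a new filler, and repeat. The remainder consists of a transparent sequence and at most two blocks, so the remainders form a good family.

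In $d'$, isolate the following boundedly many blocks:

- the blocks of the chosen fillers, and their successors;
- the blocks starting at the chosen boundaries;
- a block whose separator has the least value of $b$, denoted by $b(d')$;
- the last two blocks.

The components of $d'$ are the old components and fillers of these blocks, with their labels, and the remaining maximal intervals of blocks. The latter are transparent, and we label them using Lemma 5.3.

Put $\lambda(d')(i)={?}$ for $i\ge b(d')$. For smaller $i$, put $\lambda(d')(i)={!}$ if $i<i_0$, if $i$ is exceptional, or if some component has label $!$ on row $i$.

On every other row, multiply the labels of the components, using $E$ for each isolated old separator. If $i\ge\mu$, this product has a factor $EmE\notin J$, so it lies in $I\setminus J$. If $i<\mu-1$, the products between the chosen boundaries lie in $I$, since each has the factor $E$. Modify them according to Lemma 6.1(2), by a fixed rule. The resulting product, which we take as $\lambda(d')(i)$, again lies in $I\setminus J$.

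This defines a separator family $\mathcal D'$. Indeed, at a sufficiently large threshold, an edge carried by a row of $d'$ splits into edges belonging to the labels. The modification does not lose such an edge, because the rows below $\mu-1$ are clean between the chosen boundaries.

A point with $?$ at position $i$ is not bad for $\mathcal D'$. Near it, every $d'$ contains, as consecutive components, an old separator with $b(d)\le i$. All other components can be merged with the fillers, and manageability of $\{d:b(d)\le i\}$ applies.

Now consider a limit of words $\lambda(d')$ that has no $?$. Along a subsequence, the arrangement of components is constant, the exceptional rows and $\mu$ converge in $\mathbb N\cup\{\infty\}$, and the labellings of the components converge. The old separators contribute $E$ on every fixed large row. The other labels have eventually constant matrix limits, by Lemma 5.3(2). So the limit is eventually constant with value in $I\setminus J$.

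By induction, $\mathcal D'$ is manageable. Its components and the new fillers form a good family for the current context. Hence the original runs are good, as required. ∎

**Proof of Theorem 3.3.** We show that $a_0$ has a solution if and only if $a_0^\omega\in P$. The theorem then follows from Lemma 4.2.

If $a_0^\omega\in P$, apply Lemma 4.1 to the instances with $a_0$ on rows $1,\dots,n$. Any limit point of the resulting words is a solution.

Conversely, suppose that $a_0$ has a solution, and use the empty context. One-letter pictures are good at the constant threshold $2$, since all edges carried over a letter $x$ lie in $G_x$. Label them by Lemma 5.3. Regard them as a separator family, with the labelling as $\lambda$.

Proposition 7.1 applies with $I=M$. Taking one-letter fillers, we conclude that the family of all pictures is good at some threshold $\sigma$. Since $\sigma(i)\le s_i$ for large $i$, the pictures supplied by the solution realise $a_0^\omega$. Hence $a_0^\omega\in P$. ∎

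## 8. Reduction

For a counter automaton $\mathcal B$ and a nonempty profinite word $z$, put

$$\rho_{\mathcal B}(z)=\{a:\ \exists r\ \forall s\ \ z\in\overline{K(a,s,r)}\}.$$

A loop is *accepting* if it resets every counter. A matrix is *pump-closed* if it is closed under products, and contains $a^\delta$ whenever it contains a clean loop $a$ that increments $\delta$ without resetting it.

The next lemma adapts the reduction of [Skr14] to automata with both kinds of counter.

**Lemma 8.1.** *Let $\alpha=w_0w_1w_2\cdots$, where the nonempty words $w_j$ converge to $z$.*

1. *If $\rho_{\mathcal B}(z)$ contains an accepting loop at a state reachable after infinitely many prefixes $w_0\cdots w_j$, then $\mathcal B$ accepts $\alpha$.*
2. *If $\mathcal B$ accepts $\alpha$, every pump-closed $m\supseteq\rho_{\mathcal B}(z)$ contains an accepting loop at a state reachable after some prefix $w_0\cdots w_j$.*
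3. *If $z$ is idempotent, then $\rho_{\mathcal B}(z)$ is pump-closed.*

*Proof.* For (1), almost all $w_j$ have $\theta_j$-valid paths for the loop, with uniformly bounded cost and $\theta_j\to\infty$. Their concatenation, after a suitable prefix, is accepting.

For (2), let $r$ bound the cost of an accepting run. Choose $s$ such that $z\notin\overline{K(a,s,r)}$ for all $a\notin\rho_{\mathcal B}(z)$. For large $j$, every edge that is $s$-valid on the part of the run over $w_j$ then belongs to $m$.

Cut a late part of the run, at word boundaries, into segments that reset all counters. By Lemma 3.1 with $k=2$, and repetition of a mode, we find accepting loops that are $\theta$-valid for arbitrarily large $\theta$.

Apply Lemma 3.2 to such a loop, with the words $w_j$ as pieces. Let $h$ record the state and the B-counter values at both ends. For large $\theta$, the labels of leaves belong to $m$. The children of loop nodes are clean. So all labels belong to $m$.

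For (3), use $z=z^s$ and concatenate paths. Repeating a clean loop at most doubles its cost. ∎

**Lemma 8.2.** *Given $\mathcal B$ and a matrix $m$, one can construct a counter automaton and a set of its edges such that a nonempty profinite word $z$ is a solution of one of these edges if and only if $\rho_{\mathcal B}(z)\subseteq m$.*

*Proof.* For an idempotent matrix $e$, let $C$ be the least pump-closed matrix containing $e$, and put $D=D(e)$.

An *evaluation tree* is a factorisation tree with matrix values. A leaf $x$ has value $G_x$, and a binary node multiplies the values of its children. Every other node has $k\ge3$ children with the same idempotent value $e$. It is declared to be of one of three kinds.

| Kind | Value | $(s,r)$-correct if | $(s,r)$-tight if |
|---|---|---|---|
| short | $e$ | $k\le r$ | $k<s$ |
| middle | $eDe$ | $s\le k\le r$ | $s\le k\le r$ |
| long | $eCDCe$ | $k\ge s$ | $k>r$ |

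For $s\le r$, tight trees are correct. All three values are idempotents in $eMe$. By (M2), a value different from $e$ is strictly J-below $e$.

**Tight trees of bounded height exist.** Given a sequence of matrices, consider the trees from Theorem 2.2. Call an idempotent node *altering* if its tight value differs from $e$. Take the shortest prefix with an infix that has such a tree containing an altering node.

A lowest altering node ends at the end of this prefix, and the part before it has a tree with no altering nodes. So the prefix has a tight tree of bounded height. Its value is strictly J-below some member of the sequence. Continue greedily, leaving a remainder with no altering nodes.

Repeat this procedure on the sequence of new values, keeping the remainder aside. Each round increases the least J-depth. After at most $|M|+1$ rounds only the remainders are left, and we multiply them. This gives a computable height bound $H$, independent of $s,r$. All trees below have height at most $H$.

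**Upper estimate.** *For every $r_0$ there is $s$ such that for every $r$ there is $\theta$ with the following property. If $w\in K(a,\theta,r_0)$, then $a$ belongs to the value of every $(s,r)$-correct tree for $w$.*

Take $s$ much larger than the number of pairs consisting of a mode and B-counter values at most $r_0$. We use induction on height. Binary and short nodes follow from Lemma 3.1. At a middle node, split among the children. Two inner cuts have the same mode and B-counter values, so the edge passes through a loop of $D$.

At a long node, split into $s$ pieces, the first and last being single children. As in Lemma 8.1(2), Lemma 3.2 shows that the edges of the pieces belong to $C$. Two inner cuts again give a clean loop, now in $C$. Every clean loop of $e$ lies in $CDC$. By induction on the generation of $C$, using $a^\delta=aa^\delta$, so does every edge of $C\setminus e$. This proves the estimate.

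**Lower estimate.** *For every $s$ there is $r_0$ such that for every $\theta$ there is $r\ge s$ with the following property. If $a$ belongs to the value of an $(s,r)$-tight tree for $w$, then $w\in K(a,\theta,r_0)$.*

Again use induction on height. A short node multiplies the cost by at most $s$. At a middle node, repeat the loop of $D$ to fill the children.

At a long node, unfold a fixed expression for the edge, repeating each pumped clean loop $\theta$ times. For large $r$, this uses at most $r<k$ edges of $e$. Repeat the loop of $D$ to reach exactly $k$. Since all repeated loops are clean, the cost grows by a factor independent of $\theta$ and $k$.

Let $T(s,r)$ be the regular language of words with an $(s,r)$-correct tree whose value is contained in $m$. We claim that

$$\rho_{\mathcal B}(z)\subseteq m\iff\forall s\ \exists r\quad z\in\overline{T(s,r)}.$$

Assume the right-hand side, and take $a\in\rho_{\mathcal B}(z)$ with bound $r_0$. Choose $s$ from the upper estimate, then $r$ from the assumption, and then $\theta$. The languages $T(s,r)$ and $K(a,\theta,r_0)$ intersect, so $a\in m$.

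Conversely, given $s$, take $r_0$ from the lower estimate. Choose $\theta$ such that $z\notin\overline{K(a,\theta,r_0)}$ for every $a\notin m$, and then choose $r$. Every nonempty word outside these languages belongs to $T(s,r)$.

An automaton can guess an evaluation tree, keeping the current branch in its state. It uses one B-counter and one S-counter for each depth. It counts the children of short and middle nodes with the B-counter, and those of middle and long nodes with the S-counter. Take all edges from an initial to a final state with no counters in their modes. Since there are finitely many, one edge works for all $s$. ∎

## 9. Inclusion for ω-languages

**Proof of Theorem 1.3.** Let $\mathcal A$ and $\mathcal B$ be given. Replace the alphabet by the transitions of $\mathcal A$, and let $\mathcal B$ read their underlying letters. This preserves the answer. Each word now determines at most one path of $\mathcal A$, and hence its cost. Therefore $a\in\rho_{\mathcal A}(z)$ if and only if $z$ is a solution of $a$.

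Consider the finitely many tuples $(q,R,m,a)$ such that:

- some finite word $w_0$ leads $\mathcal A$ to $q$, and $R$ is the set of states of $\mathcal B$ reachable after it;
- $m$ is a pump-closed matrix of $\mathcal B$ with no accepting loop at a state in $R$;
- $a$ is an accepting loop of $\mathcal A$ at $q$.

These tuples can be computed. Let $K_R$ be the regular language of nonempty words that take the set $R$ exactly to $R$. We claim that inclusion fails if and only if, for one of the tuples, there is $z$ with

$$z\in\overline{K_R},\qquad\rho_{\mathcal B}(z)\subseteq m,\qquad a\in\rho_{\mathcal A}(z).\tag{1}$$

Suppose that $\alpha$ is accepted by $\mathcal A$ and rejected by $\mathcal B$. Cut it at infinitely many positions with the same pair $(q,R)$. By Theorem 2.1, we may assume that the factors converge to an idempotent $z$. Lemma 8.1 shows that $m=\rho_{\mathcal B}(z)$ is pump-closed and has no accepting loop at a state in $R$. It also provides an accepting loop $a\in\rho_{\mathcal A}(z)$ at $q$.

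Conversely, given (1), choose words $w_j\to z$ that belong to $K_R$ and lead $\mathcal A$ from $q$ to $q$. By Lemma 8.1, the word $w_0w_1w_2\cdots$ is accepted by $\mathcal A$ and rejected by $\mathcal B$.

Each condition in (1) says that $z$ is a solution of one of finitely many edges of a counter automaton. For the second condition this is Lemma 8.2. Their conjunction has the same form, by a product construction. So Theorem 3.3 decides whether such a $z$ exists. ∎

**Proof of Corollary 1.4.** By Theorem 1.1, a Boolean combination of ωBS-regular languages is effectively a finite union of differences $L_1\setminus L_2$. Its emptiness is therefore decidable. Universality and equivalence are special cases.

For ω-regularity, let $L$ be the language of $\mathcal B$. For a nonempty finite word $w$, the matrix $\rho_{\mathcal B}(w)$ is the product of the matrices $G_x$ of its letters. Let $C_w$ be its least pump-closed superset.

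Then $w_0w^\omega\in L$ if and only if $C_w$ has an accepting loop at a state reachable by a word in $w_0w^*$. Necessity is Lemma 8.1(2). For sufficiency, unfold an expression for this loop with increasing numbers of repetitions. As before, its cost remains bounded. Hence $\{w_0\#w:w_0w^\omega\in L\}$ is an effectively regular language.

We use the following theorem of Calbrix, Nivat and Podelski [CNP93]. Given a regular set of words $w_0\#w$ in which membership depends only on $w_0w^\omega$, one can construct a Büchi automaton whose ultimately periodic words are exactly those represented.

Let $L'$ be the language of this automaton. An ω-regular language is determined by its ultimately periodic words, so $L$ is ω-regular if and only if $L=L'$. This is decidable by Theorem 1.3. ∎

## 10. Acknowledgements

The passage from ω-words to profinite limits is taken from [Skr14] and [Tor12]. The evaluation trees of Lemma 8.2 follow the theory of stabilisation monoids [Col09, Col13], and the descent in the J-order is familiar from work on limitedness, such as [Kir05]. The view of scales as rows of a picture comes from [BCC14, BCP16]. The use of downward closed sets, and the rerouting of paths that meet, have precedents in population control [CFO19, GMT24]. The termination argument of Lemma 4.2 is in the style of Kripke [Kri59].

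## References

- **[BC06]** M. Bojańczyk, T. Colcombet. Bounds in ω-regularity. LICS 2006.
- **[BC17]** M. Bojańczyk, T. Colcombet. Boundedness in languages of infinite words. LMCS 13(4:3), 2017.
- **[BCC14]** A. Blumensath, O. Carton, T. Colcombet. Asymptotic monadic second-order logic. MFCS 2014.
- **[BCP16]** A. Blumensath, T. Colcombet, P. Parys. On a fragment of AMSO and tiling systems. STACS 2016.
- **[BKT12]** M. Bojańczyk, E. Kopczyński, S. Toruńczyk. Ramsey's theorem for colors from a metric space. Semigroup Forum 85, 2012.
- **[Boj11]** M. Bojańczyk. Weak MSO with the unbounding quantifier. Theory of Computing Systems 48, 2011.
- **[BPT16]** M. Bojańczyk, P. Parys, S. Toruńczyk. The MSO+U theory of (N,<) is undecidable. STACS 2016.
- **[CFO19]** T. Colcombet, N. Fijalkow, P. Ohlmann. Controlling a random population. arXiv:1911.01195.
- **[CNP93]** H. Calbrix, M. Nivat, A. Podelski. Ultimately periodic words of rational ω-languages. MFPS 1993.
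- **[Col09]** T. Colcombet. The theory of stabilisation monoids and regular cost functions. ICALP 2009.
- **[Col13]** T. Colcombet. Magnitude monadic logic over words and the use of relative internal set theory. LICS 2013.
- **[DMS17]** D. Della Monica, A. Montanari, P. Sala. Beyond ωBS-regular languages: ωT-regular expressions and counter-check automata. GandALF 2017.
- **[GMT24]** H. Gimbert, C. Mascle, P. Totzke. Optimally controlling a random population. arXiv:2411.15181.
- **[Hig52]** G. Higman. Ordering by divisibility in abstract algebras. Proc. London Math. Soc., 1952.
- **[Kir05]** D. Kirsten. Distance desert automata and the star height problem. RAIRO ITA 39, 2005.
- **[Kri59]** S. Kripke. The problem of entailment (abstract). J. Symbolic Logic 24, 1959.
- **[Pin09]** J.-É. Pin. Profinite methods in automata theory. STACS 2009.
- **[PP04]** D. Perrin, J.-É. Pin. *Infinite Words*. Elsevier, 2004.
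- **[Sim90]** I. Simon. Factorization forests of finite height. Theoretical Computer Science 72, 1990.
- **[Skr14]** M. Skrzypczak. Separation property for ωB- and ωS-regular languages. LMCS 10(1:8), 2014.
- **[Tor12]** S. Toruńczyk. Languages of profinite words and the limitedness problem. ICALP 2012.
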